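# Fault-tolerant quantum computation with laser light and weak nonlinear optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical architectures for fault-tolerant quantum computation (FTQC) usually consume nonclassical states that are hard to make. Fukui and van Loock proposed to ease this demand with a weak cross-Kerr interaction. At 1% and 5% loss per interaction, they reported thresholds of 7.4 and 8.4 dB of Gottesman–Kitaev–Preskill (GKP) squeezing, with about 256 and 86 entangled resource states per cluster node. Here we show that, given the same interaction, no nonclassical input is needed. Our scheme uses one laser pulse, two vacuum modes and two weak interactions per node, together with static linear optics and homodyne detection. It builds the cluster state without GKP states, squeezed light, single photons or postselection. We solve the lossy circuit exactly in the weak-interaction limit and prove a threshold theorem. When loss precedes each interaction, as in the earlier model, FTQC is possible at 9% loss with a comparable pump amplitude, and at any loss below 100% with about four times that amplitude. A loss of 5% remains tolerable however it is divided between the input and the output of each interaction.

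---

Light is a natural carrier for measurement-based quantum computation (MBQC), because beam splitters and homodyne detectors can process very many modes deterministically. The difficult part is the supply of non-Gaussian states. For the Gottesman–Kitaev–Preskill (GKP) qubit [1], the quality required for fault-tolerant quantum computation (FTQC) is expressed as a squeezing level. The first threshold of 20.5 dB [2] has been lowered to 9.8 dB [3], 8.1 dB [4] and 7.8 dB [5] with the help of postselection. Without postselection, thresholds remain near 10 dB [6]. A recent surface-code study, for example, finds 9.3 dB without loss and 10.3 dB at 2.3% loss [7].

Hybrid encodings offer other trade-offs. For qubits made of a photon and a cat state, the loss threshold has recently risen from 0.89% [8] to 2.23% [9]. Encoded single-photon schemes tolerate about 10% loss, but start from roughly a hundred entangled photons per node [10]. The closest work to ours is that of Fukui and van Loock [11], who couple GKP qubits to single photons by a weak cross-Kerr (CK) interaction. Their simulations give 7.4 dB at 1% loss per interaction, 8.4 dB at 5%, and 3.8 dB without loss. Their scheme needs sources of both GKP states and entangled photons.

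Weak nonlinearities have long been studied as a way to entangle qubits through a bright probe [12]. The geometric phase of the probe yields gates and cluster states [13,14], and probe loss dephases the qubits [15]. A beam splitter between probes also produces a conditional phase [16]. Separately, a coherent pulse whose photon number is coupled to an oscillator can prepare grid states [17]. Photon-number parity can itself serve as a qubit with phase readout [18], and such rotation codes have been combined with the planar code, assuming strong CK gates and prepared code states [19].

In this work, we combine these ideas into an architecture whose only inputs are laser light and vacuum. The obstacle is that a laser pulse loses several photons on its way through the circuit, and every lost photon flips its parity. We overcome this by letting a single interaction complete all four entangling gates of a node. A photon lost outside the nonlinear media has then taken part in either all of these gates or none, and neither case causes an error. The remaining noise is a Gaussian phase, which we compute exactly. All thresholds below follow from closed formulas, and no simulation is used.

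*Weak CK gate.*—We take $[\hat q,\hat p]=i$ and vacuum variance $1/2$. For a complex vector $z$ with one entry per mode, let

$$
\hat Q(z)=\mathrm{Im}\,z\cdot\hat q-\mathrm{Re}\,z\cdot\hat p,\qquad \hat D(z)=e^{i\hat Q(z)},
$$

so that $\hat D(z)$ shifts $q+ip$ by $z$. A CK medium applies $e^{-i\theta\hat n\hat b^\dagger\hat b}$, where $\hat n$ is the photon number of a control mode and $\hat b$ is a probe mode. Adding a pump amplitude $\alpha$ to the probe and removing it afterwards gives

$$
\hat D(-\sqrt2\alpha)\,e^{-i\theta\hat n\hat b^\dagger\hat b}\,\hat D(\sqrt2\alpha)
=e^{-i|\alpha|^2\sin\theta\hat n}\,\hat D\big(\sqrt2\alpha(e^{-i\theta\hat n}-1)\big)\,e^{-i\theta\hat n\hat b^\dagger\hat b}. \tag{1}
$$

A phase shifter on the control cancels $e^{-i|\alpha|^2\theta\hat n}$. As $\theta\to0$ with $\alpha\theta$ fixed, the operation then converges strongly to

$$
\hat K(z)=\sum_{n\ge0}|n\rangle\langle n|\otimes\hat D(nz),\qquad z=-i\sqrt2\,\alpha\theta . \tag{2}
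$$

This is the controlled displacement of Ref. [11], where $\theta=10^{-5}$ and $\alpha\sim3\times10^5$, and where the control holds at most one photon. Like that work, we take Eq. (2) as the elementary gate.

*Laser-pulse qubit.*—Each node of our cluster is a control pulse, with $Z=(-1)^{\hat n}$. The coherent states $|\pm\beta\rangle$ play the role of $|\pm\rangle$, where $\beta^2$ is the mean number of detected photons. Heterodyne detection of the phase is an $X$ measurement, and $(-1)^{\hat n_i\hat n_j}$ is the controlled-$Z$ gate [18]. Leaving out a pulse fixes $Z=1$ and removes the node. A dim pulse gives unequal weights to the two parities and supplies the non-Clifford resource. The program therefore enters only through the amplitudes of the laser pulses.

*FTQC model.*—We use topologically protected MBQC on the three-dimensional cluster state [20]. Its $N$ nodes are the edges and faces of a cubic lattice, and each face is bonded to its four edges. The bonds can be partitioned into rings of six nodes, with every node in two rings. This is the geometry of the six-ring fusion network [21]. (See the supplemental material A for details.)

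Each node $j$ has two probe modes, one for each of its rings. Let $V$ be the $2N\times N$ isometry whose $j$th column is the symmetric combination of these two modes. Let $R$ be the adjacency matrix of the disjoint rings on the $2N$ probe modes, with the sign of one bond reversed in each ring. Then $R$ has eigenvalues $0$ and $\pm\sqrt3$, and

$$
A=2V^TRV \tag{3}
$$

is the adjacency matrix of the cluster up to signs. For a free angle $0<\tau<\pi/2$, we define

$$
U=e^{i\tau R/\sqrt3},\qquad g=\Big(\frac{4\sqrt3\,\pi}{\sin2\tau}\Big)^{1/2},\qquad M=g\,(U\cos\tau-1). \tag{4}
$$

The matrix $U$ describes one passive six-mode interferometer per ring. We choose a real orthonormal eigenbasis $\{f_a\}$ of $R$, ring by ring, and write $Mf_a=\mu_af_a$.

*The cluster state construction.*—All probes start in vacuum. Let $\eta_1=1-l_1$ be their transmittance between the two CK gates. Let $\eta_2=1-l_2$ be their transmittance after the second gate, including the detector efficiency. The circuit has five steps.

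1. Each control applies $\hat K(\sqrt{\eta_1}\,g\cos\tau)$ to the symmetric combination of its two probes. Balanced beam splitters give access to this combination.
2. The probes pass through $U$.
3. Each control applies $\hat K(-g)$ to the symmetric combination of its two probes.
4. A second interferometer in each ring separates the modes $f_a$, and homodyne detectors measure $\hat Q(\mu_af_a)$. Real linear combinations of the results give the values $Q_j$ of the commuting operators $\hat Q(MVe_j)/\sqrt{\eta_2}$, where $e_j$ is the $j$th unit vector.
5. Each control is heterodyned with outcome $\gamma_j$. We keep the corrected outcome $\gamma_je^{-iQ_j}$ and call its phase $y_j$.

The optical circuit is static and has constant depth. The correction in step 5 is made in software and involves only the two rings of the node.

*Error model.*—Loss is modeled by beam splitters placed anywhere outside the CK gates. The probe losses $l_1$ and $l_2$ are the same for all $2N$ modes, so a mode that bypasses a medium is attenuated to match. Loss before the first gate acts on vacuum and coherent states and is harmless. The controls may suffer any further loss below 100%, both between and after the gates.

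**Lemma.** *The corrected outcomes have the same distribution as in the following process. Start from the coherent pulses at their detected amplitudes. Apply $(-1)^{\hat n_i\hat n_j}$ on every bond, rotate pulse $j$ by the angle $\varphi_j+\pi(Ak)_j$, and heterodyne. Here $k_j$ is the number of photons lost from control $j$ after the second gate. The vector $\varphi$ is an independent centered Gaussian with covariance*

$$
\Sigma=v\,\mathbb 1-w\,V^TPV, \tag{5}
$$

*where $P$ projects onto the kernel of $R$ and*

$$
v=\sqrt3\pi\Big(l_1\cot\tau+\frac{l_2}{1-l_2}\tan\tau\Big),\qquad
w=2\sqrt3\pi\,\frac{l_2}{1-l_2}\tan\frac\tau2\le v. \tag{6}
$$

The proof is in the supplemental material B. A control photon lost between the gates does not appear in the result. It merely shifts the probes, and step 5 cancels the effect of this shift. A photon lost later applies $Z$ to all four neighbors of its node. On the cluster state this equals $X$ on the node itself, which does not affect an $X$ measurement.

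The lemma includes the full back-action of the probes on the controls. Such back-action is also present with GKP targets. A photon that controls a logical displacement of a GKP state with peak variance $\sigma^2$ loses coherence by a factor $e^{-\pi\sigma^2/2}$. This contribution is not listed in the error budget of Ref. [11]. We nevertheless compare with the thresholds as reported there.

*Threshold of the photon loss.*—Let $\|y\|\in[0,\pi]$ be the distance from $y$ to the nearest multiple of $2\pi$. The decoder chooses bits $x'_j$ that satisfy all parity checks of the cluster and minimize $\sum_j\|y_j-\pi x'_j\|$. This is minimum-weight perfect matching with analog weights [3,22]. The distance $\Delta$ of a measurement pattern is the smallest number of flipped outcomes that causes an undetected logical error.

**Theorem.** *Suppose that $\beta^2\ge50$, $v\le0.57$, and*

$$
\rho:=\frac{e^{9v/2}}{49}\Big(1+3e^{-3w/2}+e^{-3w}\Big)<1. \tag{7}
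$$

*(i) Every topological pattern of $X$ measurements and removed nodes, with $N$ nodes and distance $\Delta$, fails with probability at most*

$$
N\Big(\frac{\rho^{\Delta}}{1-\rho}+e^{-\beta^2}\Big). \tag{8}
$$

*(ii) The same circuit can inject logical states from which a universal gate set can be distilled. The injection is heralded, with a success probability independent of $N$ and $\Delta$.*

Parts (i) and (ii) are proved in the supplemental materials C and D. A total error $\epsilon$ requires $\Delta$ and $\beta^2$ only of order $\log(N/\epsilon)$. Already at $\beta^2=50$, the second term of Eq. (8) is below $2\times10^{-22}$ per node.

**Table I.** Operating points covered by the theorem. The values of $v$ and $\rho$ are rounded up. The column $|\alpha|\theta=g/\sqrt2$ refers to the second gate, which is the stronger one.

| Position of the CK loss | $l_1$ | $l_2$ | $\tan\tau$ | $\lvert\alpha\rvert\theta$ | $v$ | $w$ | $\rho$ |
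|---|---|---|---|---|---|---|---|
| before each gate | 1% | 0.1% | 1 | 3.3 | 0.060 | 0.0045 | 0.14 |
| before each gate | 5% | 0.1% | 1 | 3.3 | 0.278 | 0.0045 | 0.36 |
| before each gate | 9% | 0.1% | 1 | 3.3 | 0.496 | 0.0045 | 0.95 |
| before each gate | any $<100\%$ | 0.1% | 30 | 12.8 | 0.345 | 0.0105 | 0.48 |
| before each gate | 20% | 1% | 4 | 4.8 | 0.492 | 0.0858 | 0.83 |
| after each gate | 5% | 5.1% | 1 | 3.3 | 0.565 | 0.242 | 0.93 |

Reference [11] places a loss $l_{\rm ck}$ before each interaction and assumes a detector loss $l_{\rm det}=0.1\%$. Charging the latter to our homodyne detectors gives $l_1=l_{\rm ck}$ and $l_2=0.1\%$. The first two rows of Table I show that both operating points of Ref. [11] lie well below our threshold, with no squeezing. The fourth row shows that this loss model puts no limit on $l_{\rm ck}$ at all.

Loss after the gates is therefore the more demanding test. Suppose that each interaction has a total loss of 5%, divided in any fixed ratio between its input and output. Then $l_1=5\%$ and $l_2\le5.1\%$, including the detectors. At fixed $\tau$, both $v$ and $\rho$ increase with $l_1$ and $l_2$, so the last row covers every such division.

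*Resource cost.*—Each node uses one control pulse, two vacuum probes, two CK interactions, two homodyne measurements and one heterodyne measurement. These numbers are deterministic and do not depend on the loss. Reference [11] uses on average about 256 and 86 elementary states per node at 1% and 5% loss, each of them a GKP Bell pair or a photonic Greenberger–Horne–Zeilinger state. The corresponding number in our scheme is zero. Neither count includes pumps, local oscillators or magic-state distillation.

The schemes of Refs. [3–10] need no nonlinear gate once their resource states are supplied, so a comparison with them also involves a change of hardware. Our 5% exceeds the hybrid loss thresholds of Refs. [8,9]. It is below the per-photon threshold of Ref. [10], which presupposes large entangled states.

*Discussion and conclusion.*—We have shown that the weak CK gate of Ref. [11] makes GKP states and single photons unnecessary. At the same loss rates, the required squeezing drops from 7.4 and 8.4 dB to 0 dB, and the cluster state is generated deterministically. The conditions of the theorem are sufficient ones, so the actual thresholds may be higher.

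Three idealizations, all shared with Ref. [11], limit the result. First, we use the limit (2). By strong convergence, Eq. (8) holds for any given computation with the exact gate (1), up to an arbitrarily small addition, once $\theta$ is small enough. We have not proved a bound uniform in $N$ at fixed $\theta$.

Second, we do not model absorption inside the medium. A control photon absorbed partway through the second gate leaves a fractional phase on four neighbors. With tens of photons per pulse, our scheme is more sensitive to this than one with single-photon controls. A shorter medium and a stronger pump suppress such absorption at fixed $\alpha\theta$ [23], whereas the insertion losses treated here remain.

Third, a single-mode CK interaction is itself an idealization [24]. Our analysis uses only Eq. (2), so any other coupling of photon number to a quadrature would serve equally well.

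Finally, the heralding probability of our magic-state injection is a very small constant, which we have not optimized. Finding an efficient injection and quantifying the tolerance to absorption inside the medium are natural next steps.

## References

[1] D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[2] N. C. Menicucci, Phys. Rev. Lett. **112**, 120504 (2014).

[3] K. Fukui, A. Tomita, A. Okamoto, and K. Fujii, Phys. Rev. X **8**, 021054 (2018).

[4] K. Fukui, Phys. Rev. A **107**, 052414 (2023).

[5] H. Yamasaki, K. Fukui, Y. Takeuchi, S. Tani, and M. Koashi, arXiv:2006.05416.

[6] I. Tzitrin *et al.*, PRX Quantum **2**, 040353 (2021).

[7] G.-J. Yan *et al.*, arXiv:2611.00694.

[8] J. Lee, N. Kang, S.-H. Lee, H. Jeong, L. Jiang, and S.-W. Lee, PRX Quantum **5**, 030322 (2024).

[9] S.-Y. Lim, J. Lee, N. Kang, and S.-W. Lee, arXiv:2610.38914.

[10] B. Pankovich *et al.*, Phys. Rev. Lett. **133**, 050604 (2024).

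[11] K. Fukui and P. van Loock, *Resource-efficient high-threshold fault-tolerant quantum computation with weak nonlinear optics*, arXiv:2412.16536.

[12] K. Nemoto and W. J. Munro, Phys. Rev. Lett. **93**, 250502 (2004); W. J. Munro, K. Nemoto, and T. P. Spiller, New J. Phys. **7**, 137 (2005).

[13] T. P. Spiller *et al.*, New J. Phys. **8**, 30 (2006); P. van Loock *et al.*, Phys. Rev. A **78**, 022303 (2008).

[14] S. G. R. Louis, K. Nemoto, W. J. Munro, and T. P. Spiller, arXiv:quant-ph/0607060.

[15] P. P. Rohde, W. J. Munro, T. C. Ralph, P. van Loock, and K. Nemoto, arXiv:0705.4522.

[16] T. C. Ralph, A. Gilchrist, G. J. Milburn, W. J. Munro, and S. Glancy, Phys. Rev. A **68**, 042319 (2003); C. R. Myers and T. C. Ralph, New J. Phys. **13**, 115015 (2011).

[17] S. Pirandola, S. Mancini, D. Vitali, and P. Tombesi, Europhys. Lett. **68**, 323 (2004); D. J. Weigand and B. M. Terhal, Phys. Rev. A **101**, 053840 (2020).

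[18] A. L. Grimsmo, J. Combes, and B. Q. Baragiola, Phys. Rev. X **10**, 011058 (2020).

[19] J. Soule, A. C. Doherty, and A. L. Grimsmo, arXiv:2312.14390.

[20] R. Raussendorf, J. Harrington, and K. Goyal, Ann. Phys. **321**, 2242 (2006); New J. Phys. **9**, 199 (2007).

[21] S. Bartolucci *et al.*, Nat. Commun. **14**, 912 (2023).

[22] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[23] H. Jeong, arXiv:quant-ph/0512117.

[24] J. H. Shapiro, Phys. Rev. A **73**, 062305 (2006); J. Gea-Banacloche, Phys. Rev. A **81**, 043823 (2010).

[25] A. G. Fowler and K. Goyal, Quantum Inf. Comput. **9**, 721 (2009).

[26] Y. Li, New J. Phys. **17**, 023037 (2015).

[27] B. Q. Baragiola, G. Pantaleoni, R. N. Alexander, A. Karanjai, and N. C. Menicucci, Phys. Rev. Lett. **123**, 200502 (2019).

[28] W. Banaszczyk, Math. Ann. **296**, 625 (1993).

[29] B. W. Reichardt, Quantum Inf. Process. **4**, 251 (2005).

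## Supplementary materials

These sections give the ring geometry, the proof of the lemma, and the proofs of the two parts of the theorem.

### A. Ring decomposition of the cluster

For a vertex $u$ of the cubic lattice, the ring $(u,+)$ consists of the three edges leaving $u$ in the positive directions and the three faces spanned by pairs of them. The ring $(u,-)$ is defined in the same way with the negative directions.

An edge lies in one ring at each of its ends. A face lies in one ring at its lowest corner and one at its highest corner. Two of its four edges touch the first of these corners and two touch the second. Every bond thus lies in exactly one ring. Since the nonzero entries of $V$ equal $1/\sqrt2$, the matrix $A$ of Eq. (3) has entries $\pm1$ on the bonds and zero elsewhere.

A six-cycle with one reversed sign has eigenvalues $2\cos[(2a+1)\pi/6]$ for $a=0,\dots,5$. These are $\sqrt3$, $0$ and $-\sqrt3$, each twice. It follows that $P=1-R^2/3$ and $\mathrm{Im}\,U=R\sin\tau/\sqrt3$, where imaginary parts are taken entrywise. Equations (3) and (4) now give

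$$
g^2\cos\tau\;\mathrm{Im}(V^TUV)=-g^2\cos\tau\;\mathrm{Im}(V^TU^\dagger V)=\pi A. \tag{S1}
$$

The eigenvalues of $M$ are $\pm ig\,e^{\pm i\tau}\sin\tau$ and $-g(1-\cos\tau)$. Hence

$$
M^\dagger M=g^2\sin^2\tau-2g^2\cos\tau\,(1-\cos\tau)\,P, \tag{S2}
$$

which is a real matrix.

We call the three edges of a ring a *triple*, and likewise its three faces. Within a ring, $R^2$ has diagonal entries 2, entries $\pm1$ between members of the same triple, and no others. Two distinct nodes share at most one triple. Therefore

$$
(V^TPV)_{ij}=\begin{cases}1/3,& i=j,\\ \pm1/6,& i\ne j\text{ in a common triple},\\ 0,&\text{otherwise.}\end{cases} \tag{S3}
$$

A parity check of the cluster is the product of $X$ over the six edges at a vertex, or over the six faces of a cube [20]. The edges at $u$ form the edge triples of $(u,+)$ and $(u,-)$. The faces of a cube form the face triples at its lowest and highest corners. Regarding faces as edges of the dual lattice, we obtain the same picture for both types of nodes. Nodes are edges of a cubic lattice, checks are its vertices, and the six edges at each vertex split into two triples.

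### B. Exact action of the lossy circuit

We first move the losses of the controls to the input. A beam splitter conserves the total photon number. A gate controlled by the photon number before a loss is thus the same as a gate controlled by the sum of the transmitted and lost numbers.

A coherent pulse splits into independent coherent pulses. Let $m$, $k$ and $n$ be the vectors of photon numbers lost between the gates, lost after the second gate, and detected. The first gate is controlled by $n_1=n+k+m$ and the second by $n_2=n+k$. The lost modes are traced out, so $m$ and $k$ may be treated as classical Poisson variables.

Heterodyne detection is phase covariant. The correction in step 5 is therefore equivalent to applying $e^{-iQ_j\hat n_j}$ before detection. By deferring the probe measurements, we may replace step 4 and this correction by the controlled displacement $\hat D(-MVn/\sqrt{\eta_2})$, after which the probes are discarded.

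For fixed $n,k,m$, the probes now undergo three displacements separated by passive operations. We represent the two probe losses by beam splitters with two vacuum environments, and commute all displacements to the input. A displacement $z$ after a loss $l$ becomes $\sqrt{1-l}\,z$ on the input and $\sqrt l\,z$ on the environment. The remaining passive unitary does not depend on $n$ and drops out of the trace.

Thus the vacuum of the probes and the two environments is acted on by

$$
\hat W=\hat D(F_3n)\,\hat D(F_2n_2)\,\hat D(F_1n_1),
$$

where, listing the components on these three sets of modes,

$$
\begin{aligned}
F_1&=g\cos\tau\,\big(\sqrt{\eta_1}\,V,\;0,\;0\big),\\
F_2&=-g\,\big(\sqrt{\eta_1}\,U^\dagger V,\;\sqrt{l_1}\,U^\dagger V,\;0\big),\\
F_3&=-\big(\sqrt{\eta_1}\,U^\dagger MV,\;\sqrt{l_1}\,U^\dagger MV,\;\sqrt{l_2/\eta_2}\,MV\big).
\end{aligned}
$$

Since $U^\dagger M=g(\cos\tau-U^\dagger)$, their sum has no component on the input probes:

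$$
F=F_1+F_2+F_3=-\big(0,\;\sqrt{l_1}\,g\cos\tau\,V,\;\sqrt{l_2/\eta_2}\,MV\big). \tag{S4}
$$

Equation (S1) gives

$$
\mathrm{Im}\,F_1^\dagger F_2=\eta_1\pi A,\qquad
\mathrm{Im}\,F_1^\dagger F_3=-\eta_1\pi A,\qquad
\mathrm{Im}\,F_2^\dagger F_3=\pi A,
$$

as well as $F^\dagger F_1=0$ and $\mathrm{Im}\,F^\dagger F_2=-l_1\pi A$.

We combine the displacements using $\hat D(z)\hat D(z')=e^{i\,\mathrm{Im}(z'^\dagger z)/2}\hat D(z+z')$. With $\zeta=F_1(k+m)+F_2k$, the result is

$$
\hat W=\exp\Big\{\frac{i\pi}{2}\big[\eta_1n_1^TAk+n^TAn+k^TAn\big]\Big\}\,\hat D(Fn+\zeta).
$$

The same rule gives $\hat D(Fn+\zeta)=e^{i\pi l_1n^TAk/2}\hat D(\zeta)\hat D(Fn)$. The coefficients of $n^TAk$ add up to $\frac\pi2(\eta_1+1+l_1)=\pi$. Up to a phase independent of $n$, we obtain

$$
\hat W=e^{i\pi n^TAn/2}\;e^{i\pi n^TAk}\;\hat D(\zeta)\,\hat D(Fn). \tag{S5}
$$

The first factor is the product of $(-1)^{n_in_j}$ over all bonds, whatever the signs in $A$. The second is the rotation by $\pi Ak$. The unitary $\hat D(\zeta)$ is independent of $n$ and drops out of the trace.

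By Eqs. (S2) and (S4), $F^\dagger F$ is real. Tracing out the probes and environments therefore multiplies $|n\rangle\langle n'|$ by

$$
\exp\big[-\tfrac14(n-n')^TF^\dagger F(n-n')\big].
$$

This is the average of $e^{i\varphi\cdot(n-n')}$ over a centered Gaussian vector $\varphi$ with covariance

$$
\frac{F^\dagger F}{2}=\frac{l_1}{2}g^2\cos^2\tau+\frac{l_2}{2\eta_2}V^TM^\dagger MV.
$$

Inserting Eq. (S2) and the value of $g$ yields Eqs. (5) and (6). The inequality $w\le v$ follows from $2\tan(\tau/2)\le\tan\tau$.

The result holds for every choice of input amplitudes. It thus also holds when later amplitudes depend on earlier corrected outcomes, since a given record of outcomes fixes all amplitudes. ∎

### C. Bound on the failure probability

*Reduction to classical noise.* Consider a bright node in the process of the lemma. It interacts with the rest of the system only through its parity. Before the random rotation, the purified joint state can therefore be written as $|\xi_0\rangle|\beta\rangle+|\xi_1\rangle|-\beta\rangle$. An ideal qubit prepared in $|+\rangle$ would give $|\xi_0\rangle|+\rangle+|\xi_1\rangle|-\rangle$ with the same vectors. In particular, $\langle\xi_0|\xi_0\rangle+\langle\xi_1|\xi_1\rangle=1$.

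Replace the node by such a qubit, measure it in the $X$ basis with outcome $x_j\in\{0,1\}$, and send $|(-1)^{x_j}\beta\rangle$ to the rotation and the detector. This removes only the two cross terms. After heterodyne detection, their total trace norm is at most

$$
2\sqrt{\langle\xi_0|\xi_0\rangle\langle\xi_1|\xi_1\rangle}\int\frac{d^2\gamma}{\pi}\,\big|\langle\gamma|\beta\rangle\langle-\beta|\gamma\rangle\big|\le e^{-\beta^2}.
$$

Replacing the bright nodes one at a time changes any probability by at most $Ne^{-\beta^2}$.

After the replacement, $x$ is the outcome of an ideal cluster-state computation. The rotation by $\pi Ak$ acts on the cluster state as $\prod_jX_j^{k_j}$. It has no effect, because bright nodes are measured in the $X$ basis and removed nodes have $k_j=0$. We arrive at

$$
y_j=\pi x_j+\psi_j \pmod{2\pi},\qquad \psi_j=\varphi_j+\delta_j, \tag{S6}
$$

where the $\delta_j\in(-\pi,\pi]$ are independent heterodyne phase errors of $|\beta\rangle$.

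*The heterodyne error.* Integrating $e^{-|\gamma-\beta|^2}/\pi$ over $r=|\gamma|$ gives the even density

$$
h(\delta)=\frac{e^{-\beta^2}}{2\pi}+\frac{\beta\cos\delta}{\pi}\,e^{-\beta^2\sin^2\delta}\int_0^\infty e^{-(r-\beta\cos\delta)^2}dr .
$$

The second term is negative for $|\delta|>\pi/2$. For $|\delta|\le\pi/2$, we bound the integral by $\sqrt\pi$, substitute $t=\sin\delta$, and use $|\delta|\le\pi|t|/2$. For $\beta^2\ge50$ this gives

$$
\mathbb E\,e^{\pm3\delta}=\mathbb E\cosh3\delta\le e^{-\beta^2}\cosh3\pi+e^{9\pi^2/(16\beta^2)}<1.12 . \tag{S7}
$$

*Counting paths.* We adapt the argument of Ref. [22] to correlated analog noise. The set of nodes with $x'_j\ne x_j$ has even degree at every vertex that carries a check. It decomposes into edge-disjoint self-avoiding loops and self-avoiding paths that end at unchecked vertices. We call both paths. If decoding fails, one such path $\Gamma$ is a logical error, so its length is $L\ge\Delta$.

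Flipping $x'$ along $\Gamma$ preserves all checks and cannot lower the decoder's cost. Hence $\sum_{j\in\Gamma}(\pi-\|\psi_j\|)\le\sum_{j\in\Gamma}\|\psi_j\|$, that is,

$$
\sum_{j\in\Gamma}\|\psi_j\|\ge\frac{\pi L}{2}. \tag{S8}
$$

We call a path *bad* if it satisfies Eq. (S8). Using $e^{3\|\psi\|}\le e^{3\psi}+e^{-3\psi}$, Markov's inequality and Eq. (S7), we find

$$
\Pr[\Gamma\text{ is bad}]\le\big(1.12\,e^{-3\pi/2}\big)^L\sum_{s\in\{\pm1\}^\Gamma}e^{\frac92s^T\Sigma s}. \tag{S9}
$$

Two nodes of a self-avoiding path can share a triple only if they are consecutive. We call such a pair *linked*. With $J=3w/2$, Eqs. (5) and (S3) give

$$
\tfrac92\,s^T\Sigma s=L\big(\tfrac92v-J\big)+J\sum_{\text{linked }\{i,j\}}\pm s_is_j .
$$

For an open path with $t$ linked pairs, the last term contributes $2^L(\cosh J)^t$ to the sum over $s$. For a loop, we first bound the closing pair by $e^J$. This factor is below $5/2$, because $w\le v\le0.57$.

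At each vertex a path has at most five continuations. Two of them are linked to the incoming node and three are not. Summing Eq. (S9) over all paths of length $L$ with a given oriented first node thus gives at most

$$
\frac52\Big(2.24\,e^{-3\pi/2}\,e^{9v/2-J}\Big)^L(3+2\cosh J)^{L-1}\le\frac{\rho^L}{2}. \tag{S10}
$$

Here we used $3+2\cosh J\ge5$ and $2.24\,e^{-3\pi/2}=0.02012\ldots<1/49$.

There are $2N$ oriented first nodes. Summing over $L\ge\Delta$ and adding $Ne^{-\beta^2}$ gives Eq. (8). The sum runs over all paths of the full lattice, so it also covers patterns that are chosen adaptively. ∎

### D. Injection and distillation of magic states

The topological patterns provide the controlled-NOT gate, and preparation and measurement in the $X$ and $Z$ bases [20]. To complete the gate set, we use the injection pattern of Refs. [20,25] with local postselection, in the spirit of Refs. [3,26]. As for GKP qubits [27], heterodyne detection supplies the non-Clifford projection.

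*Geometry.* Let the node $S$ be the edge from $(0,0,0)$ to $(0,0,1)$. In lattice coordinates $(u_1,u_2,u_3)$, remove all nodes contained in the two pyramids

$$
\max(|u_1|,|u_2|)\le-u_3\qquad\text{and}\qquad\max(|u_1|,|u_2|)\le u_3-1,
$$

and let these continue as two defects of width of order $\Delta$. Measuring the other nodes in the $X$ basis transfers the parity qubit of $S$ to the logical qubit, up to a known Pauli operator [20,25].

Logical errors shorter than $\Delta$ are of two kinds.

- A path may join the pyramids while avoiding $S$. It has length $L\ge3$ and starts at one of at most $(2L-1)^2$ surface vertices of the lower pyramid.
- A dual loop may wind around the axis. It has length $L\ge4$ and crosses the half-plane $u_2=0$, $u_1>0$ at one of at most $L^2$ faces.

Each step has at most five choices. There are therefore at most $5L^2\,5^L$ such errors of length $L$, with $O(L^2)$ possible first nodes.

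*The injected state.* We add independent Gaussian phases, in software, to the outcomes in the two rings that contain $S$. Their covariance is the part of $wV^TPV$ that comes from these rings. The phase $\varphi_S$ is then independent of all the others, and we raise its variance to exactly 0.57. The new covariance $\Sigma'$ of the other phases obeys $\Sigma'\le v\mathbb 1$. Only finitely many entries have changed, so Eq. (S10) changes by at most a constant factor.

Give $S$ a small amplitude $\beta_S$, and accept corrected outcomes $\gamma$ with $\bar\gamma\beta_S$ in a small window around $i/2$. Summing $\langle\gamma|n\rangle\langle n|\beta_Se^{i\varphi_S}\rangle$ over even and over odd $n$ gives, at the center of the window, the unnormalized logical state

$$
\cosh\big(\tfrac i2e^{i\varphi_S}\big)|0\rangle+\sinh\big(\tfrac i2e^{i\varphi_S}\big)|1\rangle .
$$

The omitted prefactor does not depend on $\varphi_S$. After averaging over $\varphi_S$, two of the Bloch components are

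$$
r_Y=\frac{\mathbb E\sin(\cos\varphi_S)}{\mathbb E\cosh(\sin\varphi_S)},\qquad
r_Z=\frac{\mathbb E\cos(\cos\varphi_S)}{\mathbb E\cosh(\sin\varphi_S)} .
$$

We use the Jacobi–Anger expansions and $\mathbb E\cos(a\varphi_S)=e^{-0.285a^2}$. To within $10^{-3}$,

$$
\begin{aligned}
\mathbb E\sin(\cos\varphi_S)&\simeq2J_1(1)e^{-0.285}-2J_3(1)e^{-2.565}\simeq0.659,\\
\mathbb E\cos(\cos\varphi_S)&\simeq J_0(1)-2J_2(1)e^{-1.14}\simeq0.692,\\
\mathbb E\cosh(\sin\varphi_S)&\simeq I_0(1)-2I_2(1)e^{-1.14}\simeq1.179,
\end{aligned}
$$

where $J_a$ and $I_a$ are the Bessel and modified Bessel functions. Hence $r_Y>0.557$ and $r_Z>0.585$ for a small enough window. A photon lost from $S$ causes a Pauli error, whose probability vanishes as $\beta_S\to0$.

*Errors near the tip.* Fix a length $L_0$. Let $B$ be a finite set of bright nodes that contains all the above errors of length at most $L_0$. We accept the injection only if every $y_j$ with $j\in B$ lies within $\varepsilon$ of a multiple of $\pi$. By Eq. (S6), this is a condition on $\psi$ alone. Below, $o(1)$ refers to small $\varepsilon$ and bright pulses on $B$, with $L_0$ fixed. We assume $v>0$, since otherwise the bright nodes have no Gaussian phase noise.

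Let $f$ be the density of $(\varphi_j)_{j\in B}$ reduced modulo $\pi$. Its Fourier coefficients are positive, so it is maximal at the origin, a standard property of lattice Gaussians [28]. Completing the square gives, for every vector $t$ and every value of $\delta$,

$$
\mathbb E\big[e^{t\cdot\varphi}\,\mathbf 1_{\rm accept}\,\big|\,\delta\big]\le e^{t^T\Sigma't/2}\,(2\varepsilon)^{|B|}f(0). \tag{S11}
$$

The acceptance probability is $(2\varepsilon)^{|B|}f(0)\,[1-o(1)]$. Conditioning on acceptance thus multiplies the bound (S9) by a single factor $1+o(1)$, uniformly over all paths. Errors longer than $L_0$ then contribute at most a constant times $\sum_{L>L_0}L^2\rho^L$. We choose $L_0$ to make this smaller than $10^{-3}$.

For $L\le L_0$, each $\|\psi_j\|$ on the path is close to $0$ or $\pi$. By Eq. (S8), a bad path has at least $\lceil L/2\rceil$ values close to $\pi$. Equation (S11) with $t=0$ shows that the $\delta_j$ in $B$ remain small with high probability after conditioning. These nodes therefore have $|\varphi_j|\ge\pi-o(1)$.

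For a given set $T\subseteq B$, apply Eq. (S11) with $t=\pi s/v$ and sum over $s\in\{\pm1\}^T$. Since $\Sigma'\le v\mathbb 1$, the conditional probability that all nodes of $T$ are of this kind is at most $p^{|T|}+o(1)$, where

$$
p=2e^{-\pi^2/(2v)}<3.5\times10^{-4}.
$$

Up to $o(1)$, the short errors contribute at most

$$
\sum_{L\ge3}5L^2\,5^L\binom{L}{\lceil L/2\rceil}p^{\lceil L/2\rceil}<0.044 .
$$

Indeed, the terms with $L=3$ and $4$ sum to $316875\,p^2<0.039$, and increasing $L$ by two multiplies a term by less than $0.1$.

We can thus fix $L_0$, the windows and the amplitudes so that an accepted injection has a logical Pauli error with probability below 0.046. None of these choices depends on $N$ or $\Delta$, and the error is independent of $\varphi_S$.

*Distillation.* The events bounded above involve only the noise within a distance of order $\Delta$ from $S$. They are independent for well-separated injections, so a large batch has an error fraction below 0.05 with high probability. States drawn at random from such a batch are independent and identically distributed to any desired accuracy. Pauli errors at this rate multiply each Bloch component by at least 0.9, which leaves

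$$
r_Y>0.50,\qquad r_Y+r_Z>1.02 .
$$

A random Pauli $Y$ turns each state into a mixture of the two $Y$ eigenstates. The Steane-code distillation circuit of Ref. [20] uses only the topologically protected operations and maps

$$
r_Y\mapsto\frac{7r_Y^3+r_Y^7}{1+7r_Y^4}.
$$

Its iterates converge to 1 whenever $r_Y>\sqrt2-1$. The distilled $Y$ eigenstates complete the Clifford group.

Finally, Reichardt [29] proved that Clifford operations, together with copies of a one-qubit state, are universal whenever the moduli of two Bloch components of that state sum to more than 1. The injected states satisfy this condition, which proves part (ii). ∎
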